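# Approximate tracking for a nonstandard nonlocal phase field system by spatially constant controls

Claude

*Autonomous unpublished manuscript*

**Key words:** Approximate controllability, tracking, nonlinear phase field systems, nonlocal operators, singular potentials, symmetry.

**AMS (MOS) Subject Classification:** 35K55, 93B05, 93C20, 74A15.

**Abstract.** We ask which evolutions of the order parameter can be realized in the nonlocal phase field system for which Colli, Gilardi and Sprekels derived optimality conditions. We allow two controls, both constant in space: a nonnegative microenergy source and an external microforce. For the Newtonian kernel in a body with connected boundary, a measurable space-time target with values in $[0,1]$ can be tracked to any accuracy in $L^2$ if and only if it shares the Euclidean symmetries of the body and the initial data. The time interval is arbitrary. Thus, in a body without symmetry, every target can be tracked from every initial state. For general kernels, we show that all targets measurable with respect to an explicit σ-algebra can be tracked.

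## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, open set with smooth boundary $\Gamma$. Fix $T>0$ and put $Q:=\Omega\times(0,T)$. We consider the state system

$$(1+2\rho)\,\partial_t\mu+\mu\,\partial_t\rho-\Delta\mu=u(t)\quad\text{in }Q,\tag{1.1}$$

$$\partial_t\rho+B\rho+F'(\rho)=\mu+v(t)\quad\text{in }Q,\tag{1.2}$$

$$\partial_{\bf n}\mu=0\ \text{ on }\Gamma\times(0,T),\qquad \rho(0)=\rho_0,\quad \mu(0)=\mu_0,\tag{1.3}$$

where
$$(B\rho)(x)=\int_\Omega k(|x-y|)\,\rho(y)\,dy .$$
A control $(u,v)$ is *admissible* if $u$ and $v$ are real step functions of time and $u\ge0$. Our subject is the following tracking problem.

**(TP)** Characterize the pairs of measurable functions $\rho_Q:Q\to[0,1]$ and $\rho_T:\Omega\to[0,1]$ such that, for every $\varepsilon>0$, some admissible control yields
$$\|\rho-\rho_Q\|_{L^2(Q)}+\|\rho(T)-\rho_T\|_{L^2(\Omega)}<\varepsilon .$$

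Such pairs are called *attainable*.

The system is a nonlocal form of Podio-Guidugli's model of phase segregation [15]. Here $\rho\in(0,1)$ is the order parameter, $\mu\ge0$ is the chemical potential, and $F$ is a singular potential, such as the logarithmic one. The control $u$ is a microenergy source. The control $v$ is the external microforce, which belongs to the microforce balance of the model and is usually set to zero (see [7, Sect. 1]).

Colli, Gilardi and Sprekels [5] studied this system with $v=0$, a distributed source $u(x,t)\ge0$, and a general concave coupling function $g(\rho)$. We take $g(\rho)=\rho$, as in [7, 8]. They proved that a tracking functional has a minimizer and derived first-order conditions; the double obstacle case followed in [6]. Their motivation was to produce a prescribed distribution of two materials during the evolution. Optimality conditions do not tell whether this can be done, and (TP) asks exactly that.

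Spatially constant controls preserve every symmetry of the body and the initial data. We prove that, for the Newtonian kernel, this is their only limitation. The mechanism rests on the nonstandard coupling in (1.1). Because of the factor $1+2\rho$, a uniform source changes $\mu$ by an amount that depends on the local value of $\rho$. Combined with the singular potential, this allows us to apply essentially any pointwise transformation to $\rho$ in arbitrarily short time. The nonlocal term then distinguishes points that carry the same value of $\rho$.

We know of no earlier controllability result for (1.1)–(1.3). The use of large controls on short intervals, and of repeated enlargement of the reachable set, goes back to Agrachev and Sarychev [3]. It was applied to parabolic equations in [13] and to the Cahn–Hilliard equation in [11]. In those works the controls contain nonconstant Fourier modes, and a final state is prescribed. Here the controls have no spatial structure, and the whole trajectory is prescribed. Families of ordinary differential equations with a common control are treated in [1]. Agrachev and Letrouit [2] showed that symmetry is the only obstruction for generic finite-dimensional equivariant systems.

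Two further ideas come from elsewhere. The σ-algebra used below, and its construction by successive refinement, are those of the color refinement of graphons [9]. The passage from an algebra of functions stable under the Laplacian to a geometric structure follows the point of view of Mendes and Radeschi [12].

Section 2 contains the assumptions and results. Section 3 describes the effect of large controls on short intervals. In Section 4 we combine these effects and treat general kernels. Section 5 settles the Newtonian case.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set $V:=H^1(\Omega)$, $W:=\{w\in H^2(\Omega):\partial_{\bf n}w=0\}$, and
$$\varphi(r):=(1+2r)^{-1/2},\qquad \operatorname{cl}(r;r_1,r_2):=\min\{\max\{r,r_1\},r_2\}.$$
Convergence of continuous functions on $\overline\Omega$ is uniform unless otherwise stated.

## 2 Problem statement and main results

Our assumptions are as follows.

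**(A1)** $F=F_1+F_2$, with $F_2\in C^3[0,1]$ and $F_1\in C^3(0,1)$ convex, $F_1'(0+)=-\infty$, $F_1'(1-)=+\infty$.

**(A2)** $\rho_0\in V\cap C(\overline\Omega)$ with $0<\rho_0<1$ on $\overline\Omega$, and $\mu_0\in W$ with $\mu_0\ge0$.

**(A3)** $k\in C^1(0,\infty)$, $|k(r)|\le Cr^{-\alpha}$ and $|k'(r)|\le Cr^{-\beta}$, for some $0<\alpha<3/2$ and $0<\beta<5/2$.

By (A3), $B$ is bounded from $L^2(\Omega)$ into $C(\overline\Omega)$. We use the following result of [5, Thm. 2.1 and Remark 2].

**Theorem 2.1.** *Assume (A1)–(A3), $v=0$, and let $u\geq0$ be constant. Then (1.1)–(1.3) has a unique solution with*
$$\rho\in H^2(0,T;L^2(\Omega))\cap W^{1,\infty}(0,T;L^\infty(\Omega))\cap H^1(0,T;V),$$
$$\mu\in W^{1,\infty}(0,T;L^2(\Omega))\cap H^1(0,T;V)\cap L^\infty(0,T;W).$$
*Moreover, $\mu\ge0$, and $\rho$ takes its values in a compact subset of $(0,1)$.*

A constant $v$ can be absorbed into $F_2$. The function $\mu$ is continuous on $\overline Q$, and hence so are $\rho$ and $\partial_t\rho$, by (1.2). Thus $(\rho(t),\mu(t))$ again satisfies (A2). Restarting at the jumps, we obtain a unique solution for every admissible control.

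Let $G$ be the group of isometries $R$ of $\mathbb R^3$ with $R\Omega=\Omega$, $\rho_0\circ R=\rho_0$ and $\mu_0\circ R=\mu_0$. Our main result is the following.

**Theorem 2.2.** *Assume (A1) and (A2). Let $\Gamma$ be connected and $k(r)=c/r$ with $c\ne0$. Then $(\rho_Q,\rho_T)$ is attainable if and only if, for every $R\in G$,*
$$\rho_Q(Rx,t)=\rho_Q(x,t)\ \text{ a.e. in }Q,\qquad \rho_T(Rx)=\rho_T(x)\ \text{ a.e. in }\Omega .$$
*In particular, if $\Omega$ has no nontrivial isometry, all pairs are attainable from all initial data, including constant ones.*

All σ-algebras below consist of Lebesgue measurable subsets of $\Omega$ and contain the null sets. We call $\mathcal A$ *invariant* if $B$ maps $L^2(\mathcal A)$ into itself. We denote by $\mathcal A(f)$ the smallest invariant σ-algebra for which $f$ is measurable.

**Theorem 2.3.** *Assume (A1)–(A3).*

(i) *Every pair such that $\rho_T$ and almost all $\rho_Q(\cdot,t)$ are $\mathcal A(\rho_0)$-measurable is attainable.*

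(ii) *If $k$ is strictly monotone, there are arbitrarily small polynomials $P$ of degree at most $8$ such that all pairs are attainable from $(\rho_0+P,\mu_0)$.*

Theorem 2.2 determines the limiting value of the tracking functional as the price of the control tends to zero.

**Corollary 2.4.** *Under the assumptions of Theorem 2.2, let $\rho_Q\in L^2(Q)$ and let $\rho_Q^G$ be its average over $G$. Then, with the infimum taken over admissible controls,*
$$\lim_{\sigma\searrow0}\ \inf\Big\{\|\rho-\rho_Q\|_{L^2(Q)}^2+\sigma\int_0^T(u^2+v^2)\,dt\Big\}=\|\operatorname{cl}(\rho_Q^G;0,1)-\rho_Q\|^2_{L^2(Q)} .$$

Indeed, $\operatorname{cl}(\rho_Q^G;0,1)$ is the projection of $\rho_Q$ onto the $G$-invariant functions with values in $[0,1]$.

**Remark 1.** Neither control can be dropped. If $v=0$, then $\mu\ge0$ and (1.2) give a positive lower bound for $\rho$ that does not depend on $u$. If $u=0$, testing (1.1) by $\mu$ bounds $\|\mu\|_2$ independently of $v$. Testing (1.2) by $\rho-\bar\rho$, where $\bar\rho$ is the spatial mean, then gives $\|\rho(t)-\bar\rho(t)\|_2\le\|\rho_0-\bar\rho_0\|_2+Ct$ for every $v$.

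**Remark 2.** The constraints $u\ge0$, $\mu\ge0$ and $0<\rho<1$ hold throughout. However, our controls, and the resulting $\mu$, become very large as $\varepsilon\to0$, and we do not estimate their size. We also do not treat nonlinear coupling functions $g$.

## 3 The state system under large controls

We use the variable $m:=\mu/\varphi(\rho)$. Without diffusion and source, (1.1) would read $\partial_tm=0$. A *state* is a pair $z=(\rho,m)$ for which $(\rho,\mu)$ satisfies (A2). We regard states as elements of $X:=C(\overline\Omega;[0,1])\times C(\overline\Omega)$.

Along any solution, the operator $(1+2\rho)\partial_t+b-\Delta$ with bounded $b$ and Neumann conditions obeys the comparison principle. This follows by testing with the positive part, since $\partial_t\rho$ is bounded.

For functions $e_n$ on $\overline\Omega$ and $x\in\overline\Omega$, put
$$\langle e_n\rangle_x:=\lim_{r\searrow0}\,\limsup_{n\to\infty}\,\sup_{\overline\Omega\cap B_r(x)}|e_n| .$$
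By compactness, $e_n\to0$ uniformly if $\langle e_n\rangle_x=0$ for all $x$.

**Lemma 3.1.** *Let $\varepsilon_n\searrow0$, and let $\rho_n$ be order parameters of solutions in a rescaled time $s\in[0,\bar s]$. Suppose that the continuous functions $y_n$ are strong solutions to*
$$\partial_sy_n-\varepsilon_n(1+2\rho_n)^{-1}\Delta y_n=f_n,\qquad\partial_{\bf n}y_n=0,$$
*where the $f_n$ are continuous and uniformly bounded, and $y_n(0)\to y_0$. Then, for every $x\in\overline\Omega$ and every Lipschitz function $y:[0,\bar s]\to\mathbb R$ with $y(0)=y_0(x)$,*
$$\langle y_n(s)-y(s)\rangle_x\le\int_0^s\langle f_n(\sigma)-y'(\sigma)\rangle_x\,d\sigma .$$

*Proof.* Given $r,\delta>0$, choose a smooth $\zeta\ge0$ with $\partial_{\bf n}\zeta=0$, $\zeta(x)<\delta$, and $\zeta\ge1$ outside $B_r(x)$. Let $C$ bound $|f_n-y'|$ and $|y_n(0)-y(0)|$. Comparison gives
$$|y_n(s)-y(s)|\le\sup_{B_r(x)}|y_n(0)-y(0)|+\int_0^s\sup_{B_r(x)}|f_n-y'|\,d\sigma+C(1+s)\zeta+C(1+\bar s)\,\varepsilon_n\|\Delta\zeta\|_\infty s .$$
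Apply $\langle\cdot\rangle_x$ and Fatou's lemma, and let $\delta\to0$, then $r\to0$. ∎

For $c\in\mathbb R$ and $\lambda\ge0$, define continuous maps on $X$ by
$$\mathsf S_c(\rho,m):=(\operatorname{cl}(\rho+c;0,1),m),\qquad\mathsf K_\lambda(\rho,m):=(\rho,m+\lambda\varphi(\rho)).$$

**Lemma 3.2.** *Let $\tau_n\searrow0$.*

(i) *The control $(0,c/\tau_n)$, applied to a state $z$ for the time $\tau_n$, produces states that converge to $\mathsf S_cz$.*

(ii) *Let $z_n\to(\rho,m)$ be states, with $0<\rho<1$ on $\overline\Omega$. The control $(\lambda/\tau_n,0)$, applied to $z_n$ for the time $\tau_n$, produces states that converge to $\mathsf K_\lambda(\rho,m)$. If $\lambda=0$, then also*
$$\frac{\rho_n(\tau_n)-\rho_n(0)}{\tau_n}\to D(\rho,m):=\varphi(\rho)\,m-F'(\rho)-B\rho .$$

*Proof.* We use the time $s=t/\tau_n\in[0,1]$.

(i) Let $c>0$; the case $c<0$ is symmetric. Write $z=(\rho^0,m)$ and $K:=e^{c+1}(1+\|m\|_\infty)$. As long as $\mu_n\le K$, we have
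$$\partial_s\rho_n=c-\tau_nF_1'(\rho_n)+O(\tau_n).$$
Since $F_1'$ is monotone, it follows that $\rho_n\ge\min\rho^0$ and $\tau_nF_1'(\rho_n)\le c+O(\tau_n)$. Hence $-O(\tau_n)\le\partial_s\rho_n\le c+O(\tau_n)$. Comparison in (1.1) now gives $\mu_n<K$, so these bounds hold on all of $[0,1]$.

As $\tau_nF_1'\to0$ locally uniformly in $(0,1)$, we have $\rho_n\to\hat\rho:=\min\{\rho^0+cs,1\}$. Also, $\partial_s\rho_n\to c$ locally uniformly in $\{\rho^0+cs<1\}$.

Next, for fixed $\delta>0$ and large $n$, we have $\partial_s\rho_n\ge\delta/2$ whenever $\tau_nF_1'(\rho_n)\le c-\delta$. Once $\rho_n$ is within $o(1)$ of $1$, it therefore leaves this range in time $o(1)$ and does not return. Hence $\partial_s\rho_n\to0$ locally uniformly in $\{\rho^0+cs>1\}$.

Apply Lemma 3.1 with $y_n=\mu_n$, $f_n=-\mu_n\partial_s\rho_n/(1+2\rho_n)$ and $y(s)=\varphi(\hat\rho(x,s))\,m(x)$. We obtain
$$\langle\mu_n(s)-y(s)\rangle_x\le c\int_0^s\langle\mu_n(\sigma)-y(\sigma)\rangle_x\,d\sigma .$$
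Gronwall's lemma yields the claim.

(ii) Choose $\eta>0$ with $2\eta\le\rho\le1-2\eta$. As long as $\eta\le\rho_n\le1-\eta$, we have $\partial_t\rho_n\ge-C$. Comparison gives $\mu_n\le e^{Ct}(\|\mu_n(0)\|_\infty+\lambda)$, whence $|\partial_t\rho_n|\le C$. For large $n$, these bounds thus hold up to the time $\tau_n$, and $\partial_s\rho_n=O(\tau_n)$. Lemma 3.1 gives $\mu_n(s)\to\varphi(\rho)m+\lambda s/(1+2\rho)$ for each $s$. This proves the first assertion. The second follows by integrating (1.2). ∎

A sequence of states is *fast from $z$* if its members are reached from $z$, by admissible controls, in times that tend to zero. Let $\mathcal R(z)\subset X$ be the set of limits of such sequences. Lemma 3.2 and diagonal arguments have three consequences.

**(R1)** $\mathcal R(z)$ is closed, contains $z$, and is invariant under all $\mathsf S_c$ and $\mathsf K_\lambda$. Composing three shifts, we see that it is also invariant under $(\rho,m)\mapsto(\operatorname{cl}(\rho;r_1,r_2),m)$ for $0\le r_1\le r_2\le1$.

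**(R2)** If $z_n$ is fast from $z$, and $\mathsf T_n$ are finite compositions of these maps, then some fast sequence from $z$ differs from $\mathsf T_nz_n$ by errors as small as we please.

**(R3)** If $(\rho,m)\in\mathcal R(z)$ with $0<\rho<1$, and $\tau_n\searrow0$, then there is a fast sequence from $z$ of the form $(\rho+\tau_nD(\rho,m)+o(\tau_n),\,m+o(1))$.

We call $h\in C(\overline\Omega)$ with $0<h<1$ *printable from $z$* if there are a fast sequence from $z$ and numbers $M_n\to\infty$ such that
$$\rho_n\to h,\qquad m_n/M_n\to\sqrt{1+2h}.$$
Then $\mu_n/M_n\to1$. The next lemma shows that the condition on $m_n$ suffices.

**Lemma 3.3.** *Let $h\in C(\overline\Omega)$ with $0<h<1$. If a fast sequence from $z$ satisfies $m_n/M_n\to w:=\sqrt{1+2h}$ for some $M_n\to\infty$, then $h$ is printable from $z$.*

*Proof.* By (R1) and (R2), we may assume that $\rho_n\to1/2$. Apply the control $(0,-M_n)$, and put $s=M_nt$ and $y_n=\mu_n/M_n$. Then
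$$\partial_s\rho_n=y_n-1-\frac{F'(\rho_n)+B\rho_n}{M_n},\qquad(1+2\rho_n)\partial_sy_n+y_n\partial_s\rho_n=\frac{\Delta y_n}{M_n}.$$
The formal limit is
$$y=w\varphi(\hat\rho),\qquad\partial_s\hat\rho=w\varphi(\hat\rho)-1,\qquad\hat\rho(0)=1/2 .$$
Its solution lies between $1/2$ and $h$, and tends to $h$ uniformly as $s\to\infty$. Choose $\eta$ with $2\eta\le\hat\rho\le1-2\eta$, and fix $\bar s$.

As long as $\eta\le\rho_n\le1-\eta$ and $s\le\bar s$, we have $\partial_s\rho_n\ge-2$ for large $n$. Hence $y_n$ and $\partial_s\rho_n$ are uniformly bounded. By Lemma 3.1, the function
$$E(s):=\langle\rho_n(s)-\hat\rho(x,s)\rangle_x+\langle y_n(s)-y(x,s)\rangle_x$$
satisfies $E(s)\le C\int_0^sE$, and so it vanishes. This applies along any subsequence, before the limit of the exit times from $[\eta,1-\eta]$. The bound on $\partial_s\rho_n$ then excludes an exit in $[0,\bar s]$ for large $n$.

Thus $\rho_n(\bar s)\to\hat\rho(\bar s)$ and $m_n(\bar s)/M_n\to w$. A diagonal choice with $\bar s\to\infty$ and $\bar s/M_n\to0$ concludes the proof. ∎

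A printed pattern can be held for a time that does not depend on $M_n$.

**Lemma 3.4.** *For $0<\eta<1/2$, put $C_0:=\max_{[\eta/2,1-\eta/2]}|F'|+\|B\|_{\mathcal L(L^\infty(\Omega))}$. Suppose that $\eta\le\rho(0)\le1-\eta$ and $\|\mu(0)-M\|_\infty\le\theta M$, where $M\ge4C_0$ and $\theta\le1/4$. Under the control $(0,-M)$,*
$$\|\rho(t)-\rho(0)\|_\infty\le2C_0t+6\theta$$
*as long as the right-hand side is at most $\eta/2$.*

*Proof.* Put $\nu:=\mu-M$ and $b:=F'(\rho)+B\rho$. Then
$$\partial_t\rho=\nu-b,\qquad(1+2\rho)\partial_t\nu+\mu\,(\nu-b)-\Delta\nu=0 .$$
As long as $\eta/2\le\rho\le1-\eta/2$, we have $|b|\le C_0$. Since $\mu\ge0$, comparison gives $|\nu|\le C_0+\theta M\le M/2$. Hence $\mu/(1+2\rho)\ge M/6$, and a second comparison gives $|\nu|\le C_0+\theta Me^{-Mt/6}$. It remains to integrate the equation for $\rho$. ∎

## 4 Attainable targets for general kernels

### 4.1 Pointwise transformations

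**Lemma 4.1.** *Let $h$, with $0<h<1$, be the limit of the first components of a fast sequence from $z$. Then $A(h)$ is printable from $z$ for every affine function $A$ with $0<A(h)<1$.*

*Proof.* We work with $a:=1+2h$, whose values lie in $(1,3)$. Apply $\mathsf K_{\kappa M_n}$ with $\kappa>0$ and $M_n\ge n(1+\|m_n\|_\infty)$. The new second components, divided by $M_n$, tend to $\kappa a^{-1/2}$. By Lemma 3.3, $\kappa^2/a$ corresponds to a printable function whenever its values lie in $(1,3)$.

The choice $\kappa^2=\min a\cdot\max a$ preserves the range of $a$. A second inversion therefore produces every multiple of $a$ with values in $(1,3)$. Translations are provided by $\mathsf S_c$. If $A$ is increasing, we join it to the identity by a segment and subdivide. This writes $A$ as a finite composition of permitted dilations and translations.

Finally, start from $1/2+\varepsilon h$ and take $\kappa^2=4$. This prints $1/2-\varepsilon h+O(\varepsilon^2)$. Dilating and letting $\varepsilon\to0$, we obtain the decreasing functions $A$. The constant ones are limits of these. ∎

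Let $\mathcal C(z)$ be the set of $f\in C(\overline\Omega)$ such that $A(f)$ is printable from $z$ for every affine $A$ with $0<A(f)<1$. By Lemma 4.1, it suffices to check one nonconstant $A$. The set $\mathcal C(z)$ is invariant under affine functions and contains the first component of $z$. Moreover,
$$z_n\text{ fast from }z,\quad f_n\in\mathcal C(z_n),\quad f_n\to f\quad\Longrightarrow\quad f\in\mathcal C(z).\tag{4.1}$$

**Lemma 4.2.**

(i) *If $(\rho,m)\in\mathcal R(z)$, then $m\in\mathcal C(z)$.*

(ii) *If $f\in\mathcal C(z)$, $\lambda\ge0$ and $s_1\le s_2$, then $f-\lambda\operatorname{cl}(f;s_1,s_2)\in\mathcal C(z)$.*

*Proof.* (i) By (R1), $(c,m)\in\mathcal R(z)$ for every $c\in(0,1)$. By (R3) and (4.1),
$$D(c,m)=\varphi(c)m-F'(c)-c\,B1\in\mathcal C(z).$$
Add the constant $F'(c)$ and let $c\searrow0$.

(ii) Put $\tilde f:=\operatorname{cl}(f;s_1,s_2)$, and take a sequence that prints $1/2+\varepsilon f$. Truncate its first components at the levels $1/2+\varepsilon s_i$ and apply $\mathsf K_{2\lambda M_n}$. The second components, divided by $(1+\lambda)M_n$, tend to
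$$\frac{\sqrt{2+2\varepsilon f}+2\lambda\,(2+2\varepsilon\tilde f)^{-1/2}}{1+\lambda}=\sqrt2\,\Big(1+\frac{\varepsilon(f-\lambda\tilde f)}{2(1+\lambda)}\Big)+O(\varepsilon^2).$$
By Lemma 3.3, a function of the form $\frac12+\frac{\varepsilon}{1+\lambda}(f-\lambda\tilde f)+O(\varepsilon^2)$ is printable. Use (4.1) as $\varepsilon\to0$. ∎

Let $\mathcal F(z)$ be the set of $L^2(\Omega)$-limits of functions $f_n\in\mathcal C(z_n)$, where $z_n$ is fast from $z$. This set is closed. The implication (4.1) holds for $\mathcal F$ as well, with convergence in $L^2(\Omega)$.

**Lemma 4.3.** *Let $f\in\mathcal F(z)$.*

(i) *$H(f)\in\mathcal F(z)$ for every bounded Borel function $H$.*

(ii) *Suppose that $f$ takes finitely many values, all in $(0,1)$, and let $\varepsilon>0$. Then there are a state $z'$, reached from $z$ in time less than $\varepsilon$, and a function $h$ printable from $z'$, such that $\min f\le h\le\max f$ and $h=f$ outside a set of measure less than $\varepsilon$.*

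*Proof.* For $\lambda\in[0,1]$, the map in Lemma 4.2(ii) contracts $[s_1,s_2]$ by the factor $1-\lambda$ and translates the two remaining half-lines. Together with affine functions, such maps generate all continuous, nondecreasing, piecewise affine functions on bounded intervals. Hence these functions preserve $\mathcal C(z)$.

To prove (ii), choose such a function that has range $[\min f,\max f]$ and is equal to $y$ near each value $y$ of $f$. Apply it to the approximations of $f$.

For (i), first let $f\in\mathcal C(z)$ and let $H$ be continuous. Choose finitely many short, disjoint, compact intervals that contain the values of $f$ outside a set of small measure. Collapse them to points $y_1<\dots<y_N$.

Two neighboring points can be exchanged. Indeed, first make their distance $1$ and all other gaps $10$, and then apply $y\mapsto y-2\operatorname{cl}(y;y_i,y_{i+1})$. Thus the points can be put in any order. A last nondecreasing function, bounded by $\sup|H|$, sends each of them to a value of $H$ on the corresponding interval. So $H(f)$ lies in the $L^2$-closure of $\mathcal C(z)$.

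This extends to $f\in\mathcal F(z)$ for bounded Lipschitz $H$, by continuity. Such $H$ are dense in $L^2$ of the distribution of $f$, which proves (i). ∎

### 4.2 Use of the nonlocal term

A finite measurable partition of $\Omega$ is *readable from $z$* if every function that is constant on its cells belongs to $\mathcal F(z)$. By Lemma 4.3, it suffices to check one such function with distinct values on distinct cells.

**Lemma 4.4.** *Let $\Pi$ be readable from $z$, and let $S$ be a union of its cells, possibly empty. Then every partition obtained by cutting $\Pi$ at finitely many levels of $\chi_{\Omega\setminus S}\,B(1+\chi_S)$ is readable from $z$.*

*Proof.* Choose $f$ with distinct constant values on the cells, lying in $(0,1/3)$ outside $S$ and in $(2/3,1)$ on $S$. Fix $L>0$ and $\varepsilon>0$. Take $z'$ and $h$ from Lemma 4.3(ii), so that $h=f$ on a set $\Omega'$ with $|\Omega\setminus\Omega'|<\varepsilon$. Let $z_n=(\rho_n,m_n)$ and $M_n$ print $h$, and put
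$$r_n:=\operatorname{cl}(\rho_n;\tfrac13,\tfrac23)\ \to\ r:=\operatorname{cl}(h;\tfrac13,\tfrac23).$$
For large $n$, we have $r_n=1/3$ on $\Omega'\setminus S$ and $r_n=2/3$ on $\Omega'\cap S$. Moreover, $(r_n,m_n)\in\mathcal R(z_n)$.

Fix $n$ and set $\lambda_n:=(5/3)^2(1-L/M_n)$, which is positive for large $n$. Apply (R3) with a small time $\tau$, followed by $\mathsf K_{\lambda_n/\tau}$. Since $\varphi'=-\varphi^3$, we reach states whose second component is
$$m'=\big(1-\lambda_n\varphi(r_n)^4\big)m_n+\frac{\lambda_n}{\tau}\varphi(r_n)+\lambda_n\varphi(r_n)^3\big(F'(r_n)+Br_n\big)+o(1)\quad\text{as }\tau\to0 .$$
Hence, with constants $C_1$ and $C_2$ depending on $n$ and $\tau$,
$$m'=C_1+\frac L{M_n}m_n+\lambda_n(3/5)^{3/2}Br_n+o(1)\quad\text{on }\Omega'\setminus S,$$
$$m'=C_2+\big(1-\lambda_n(3/7)^2\big)m_n+O(1)\quad\text{on }\Omega'\cap S .$$
Here $O(1)$ is uniform in $n$ for small $\tau$, and $C_1-C_2\to\infty$ as $\tau\to0$. Choose $\tau=\tau_n$ so small that the ranges of $m'$ on the two sets lie in disjoint intervals, and that the errors and the time used are below $1/n$.

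Note that $1-\lambda_n(3/7)^2\to24/49$. Define $H_n(y):=y-C_1$ on the first interval and $H_n(y):=\frac{49L}{24M_n}(y-C_2)$ on the second. Then, uniformly on $\Omega'$,
$$H_n(m')\to L\sqrt{1+2f}+\sqrt{5/3}\;\chi_{\Omega\setminus S}\,Br .$$
We can extend and truncate $H_n$ so that it has a bound independent of $n$ and $\varepsilon$. By Lemmas 4.2(i) and 4.3(i), $H_n(m')$ belongs to $\mathcal F$ of the state just reached.

As $\varepsilon\to0$, we have $r\to(1+\chi_S)/3$ in $L^2(\Omega)$. A diagonal argument gives
$$L\sqrt{1+2f}+\tfrac13\sqrt{5/3}\;\chi_{\Omega\setminus S}\,B(1+\chi_S)\in\mathcal F(z).$$
For large $L$, the value of this function determines both the cell of $\Pi$ and the second summand. Lemma 4.3(i) completes the proof. ∎

**Proposition 4.5.** *Let $f\in\mathcal F(z)$ be bounded. Any finitely many elements of $L^2(\mathcal A(f))$ can be approximated in $L^2(\Omega)$ by functions that are constant on the cells of one partition readable from $z$.*

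*Proof.* Let $\Pi_0^j$ be the partition given by the levels $2^{-j}\mathbb Z$ of $f$. It is readable by Lemma 4.3. Define $\Pi^j_{n+1}$ by cutting $\Pi_n^j$ at the levels $2^{-n}\mathbb Z$ of all the functions $\chi_{\Omega\setminus S}B(1+\chi_S)$, where $S$ is a union of cells of $\Pi^j_n$. Finitely many applications of Lemma 4.4 show that each $\Pi_n^j$ is readable. Let $\mathcal B_j$ be the σ-algebra that these partitions generate.

Taking $S=\emptyset$, we see that $B1$ is $\mathcal B_j$-measurable. Hence, for every union $S$ of cells, so are $\chi_{\Omega\setminus S}B\chi_S$ and $\chi_SB\chi_{\Omega\setminus S}$. It follows that $B\chi_S$ is $\mathcal B_j$-measurable. By density, $\mathcal B_j$ is invariant. By construction, it is the smallest invariant σ-algebra containing $\Pi_0^j$.

Thus the $\mathcal B_j$ increase with $j$. The σ-algebra they generate is invariant and makes $f$ measurable, so it contains $\mathcal A(f)$. The assertion follows from the martingale convergence theorem. ∎

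### 4.3 Tracking

We write $z_0=(\rho_0,m_0)$ for the initial state.

**Proposition 4.6.** *Let $f\in\mathcal F(z_0)$ be bounded. If $\rho_T$ and almost all $\rho_Q(\cdot,t)$ are $\mathcal A(f)$-measurable, then $(\rho_Q,\rho_T)$ is attainable.*

*Proof.* **Step 1.** Fix $\delta>0$. By Proposition 4.5, there are a readable partition $\Pi$, times $0=t_0<\dots<t_N=T$, and functions $f_0,\dots,f_{N-1}$ with the following properties.

- Each $f_j$ is constant on the cells of $\Pi$, with distinct values in $(0,1)$ on distinct cells.
- The function equal to $f_j$ on $(t_j,t_{j+1}]$ is within $\delta$ of $\rho_Q$ in $L^2(Q)$.
- $\|f_{N-1}-\rho_T\|_2\le\delta$.

Choose $\eta>0$ so that all these values lie in $[2\eta,1-2\eta]$. Choose $\delta'\le\min\{\delta,\eta/2\}$ so that distinct values of each $f_j$ differ by more than $2\delta'$. Refine the time grid, repeating the $f_j$, until $2C_0(t_{j+1}-t_j)<\delta'$ for all $j$, with $C_0$ as in Lemma 3.4.

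**Step 2.** We construct a sequence of controls, indexed by $n$, one time interval after another. The induction hypothesis at $t_j$ is that the state $z_n$ at that time admits a function in $\mathcal F(z_n)$ which takes only values of $f_j$ and equals $f_j$ outside a set of measure $o(1)$. This holds for $j=0$.

By Lemma 4.3(ii), in time $o(1)$ we reach a state with
$$\|\rho-h_n\|_\infty\le1/n,\qquad\|\mu/M_n-1\|_\infty\le1/n,\qquad M_n\ge n .$$
Here $2\eta\le h_n\le1-2\eta$, and $h_n=f_j$ outside a set of measure $o(1)$. We apply the control $(0,-M_n)$ until the time $t_{j+1}$. By Lemma 3.4, for large $n$,
$$|\rho_n(t)-f_j|\le\delta'\quad\text{for }t_j+o(1)\le t\le t_{j+1},\tag{4.2}$$
outside a subset of $\Omega$ of measure $o(1)$.

Outside this subset, the value of $\rho_n(t_{j+1})$ determines the cell of $\Pi$. Since the first component of a state $z$ belongs to $\mathcal C(z)$, Lemma 4.3(i) gives the induction hypothesis at $t_{j+1}$.

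**Step 3.** Since $0<\rho_n<1$, (4.2) implies
$$\limsup_{n\to\infty}\big(\|\rho_n-\rho_Q\|_{L^2(Q)}+\|\rho_n(T)-\rho_T\|_2\big)\le\delta\big(2+\sqrt{T|\Omega|}+\sqrt{|\Omega|}\big).$$
As $\delta$ is arbitrary, the proof is complete. ∎

**Proof of Theorem 2.3.** Part (i) is Proposition 4.6 with $f=\rho_0$.

For (ii), we choose points $p_1,\dots,p_4$ successively. Let $K_0:=\overline\Omega$. Given affinely independent $p_1,\dots,p_j$ with $1\le j\le3$, take $q_j\in\Omega$ outside their affine hull and put
$$K_j:=\{x\in\overline\Omega:|x-p_i|=|q_j-p_i|\text{ for }i\le j\}.$$
This set does not meet the affine hull. For $j=0,\dots,3$, let $p_{j+1}$ maximize the current initial datum on $K_j$, and subtract from the datum a small positive multiple of $\prod_{i\le j+1}|x-p_i|^2$. For the final datum $\tilde\rho_0$, each $p_{j+1}$ is the unique maximum point on $K_j$.

Suppose that the functions $|\cdot-p_i|$, $i\le j$, are $\mathcal A(\tilde\rho_0)$-measurable. Then so are the sets
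$$S_n:=\Big\{x\in\Omega:\ \big||x-p_i|-|q_j-p_i|\big|<\tfrac1n\text{ for }i\le j,\ \ \tilde\rho_0(x)>\tilde\rho_0(p_{j+1})-\tfrac1n\Big\}.$$
They have positive measure and shrink to $p_{j+1}$. Hence $|S_n|^{-1}B\chi_{S_n}\to k(|\cdot-p_{j+1}|)$ almost everywhere. Since $k$ is injective, $|\cdot-p_{j+1}|$ is measurable as well.

The four distances determine $x$. Thus $\mathcal A(\tilde\rho_0)$ contains all measurable sets, and (i) applies. ∎

## 5 The Newtonian kernel and symmetry

In this section, $\Gamma$ is connected and $k(r)=c/r$. Invariance of a σ-algebra does not depend on $c\ne0$, so in the next proposition we take $c=1/(4\pi)$.

**Proposition 5.1.** *Let $\mathcal A$ be invariant, and let $G_{\mathcal A}$ be the group of isometries of $\Omega$ that fix every element of $L^2(\mathcal A)$. Then $L^2(\mathcal A)$ consists of all $G_{\mathcal A}$-invariant functions in $L^2(\Omega)$.*

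*Proof.* Let $\mathcal O$ be the algebra of real-analytic, $\mathcal A$-measurable functions on $\Omega$. The operator $B$ is compact, self-adjoint and positive definite, and $-\Delta B$ is the identity. Hence $L^2(\mathcal A)$ has an orthonormal basis of eigenfunctions of $B$, and these belong to $\mathcal O$.

**Step 1: $\mathcal O$ is stable under $\Delta$.** Let $f\in C^\infty(\Omega)\cap L^2(\mathcal A)$, and put $f_\varepsilon:=(B+\varepsilon)^{-1}Bf\in L^2(\mathcal A)$. Then $\|f_\varepsilon\|_2\le\|f\|_2$ and $f_\varepsilon-\varepsilon\Delta f_\varepsilon=f$ in $\Omega$. The function $e_\varepsilon:=f_\varepsilon-f-\varepsilon\Delta f$ solves
$$e_\varepsilon-\varepsilon\Delta e_\varepsilon=\varepsilon^2\Delta^2f .$$
Testing with $\zeta^2e_\varepsilon$, where $\zeta$ is a cutoff function, gives
$$\|e_\varepsilon\|_{L^2(U)}\le C\sqrt\varepsilon\,\|e_\varepsilon\|_{L^2(U')}+C\varepsilon^2\qquad\text{for }U\Subset U'\Subset\Omega .$$
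Iteration yields $e_\varepsilon=O(\varepsilon^2)$ in $L^2_{\rm loc}(\Omega)$. Therefore $\Delta f=\lim(f_\varepsilon-f)/\varepsilon$ is $\mathcal A$-measurable.

For arbitrary $f\in\mathcal O$, apply this to smooth bounded truncations of $f$. Thus $\Delta\mathcal O\subset\mathcal O$. By polarization, $\nabla f\cdot\nabla\tilde f\in\mathcal O$ for all $f,\tilde f\in\mathcal O$.

**Step 2: local symmetries are global.** We claim:

(∗) *If an isometry $R$ of $\mathbb R^3$ satisfies $f\circ R=f$ for all $f\in\mathcal O$ on a nonempty open subset of $\Omega\cap R^{-1}\Omega$, then $R\in G_{\mathcal A}$.*

Consider $\psi_\varepsilon:=1-(B+\varepsilon)^{-1}B1\in\mathcal O$. By Step 1, and since $\psi_\varepsilon^2$ is subharmonic, $\psi_\varepsilon=O(\varepsilon^2)$ at each point of $\Omega$. The identity $\psi_\varepsilon=1-\varepsilon^{-1}B\psi_\varepsilon$ extends $\psi_\varepsilon$ to a $C^1$ solution of
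$$\varepsilon\Delta\psi_\varepsilon=\chi_\Omega\psi_\varepsilon\quad\text{in }\mathbb R^3,\qquad\psi_\varepsilon\to1\text{ at infinity}.$$

Let $U$ be continuous, zero on $\overline\Omega$, harmonic outside, and tend to $1$ at infinity. The exterior of $\Omega$ is connected, so Hopf's lemma gives $\partial_{\bf n}U\ge4\delta>0$ on the outer side of $\Gamma$. With $d:=\operatorname{dist}(\cdot,\mathbb R^3\setminus\Omega)$, put
$$\underline\psi:=\tfrac12U+\varepsilon\,(1-\delta d/\varepsilon)_+^2 .$$
For small $\varepsilon$ this is a subsolution. Indeed, in the layer $0<d<\varepsilon/\delta$ we have $\varepsilon\Delta\underline\psi\ge2\delta^2-C\varepsilon\ge\underline\psi$, and the jump of the normal derivative across $\Gamma$ is nonnegative. The maximum principle gives $\psi_\varepsilon\ge\varepsilon$ on $\Gamma$.

Now let $R$ be as in (∗). By analyticity, the identities hold on a component of $\Omega\cap R^{-1}\Omega$. If this component is not $\Omega$, it has a boundary point $p\in\Omega$ with $Rp\in\Gamma$. Then
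$$\varepsilon\le\psi_\varepsilon(Rp)=\psi_\varepsilon(p)=O(\varepsilon^2),$$
a contradiction. Thus $R\Omega\subset\Omega$, and the same argument applies to $R^{-1}$. This proves (∗).

**Step 3: local description of $\mathcal O$.** Let $\ell$ be the largest dimension of the spaces $\{\nabla f(x):f\in\mathcal O\}$, and let $\Omega_\ell$ be the set where it is attained. We have $\ell\ge1$, because $B1\in\mathcal O$ is not constant. The set $\Omega_\ell$ is open, $G_{\mathcal A}$-invariant, and of full measure by analyticity.

Take $x\in\Omega_\ell$ and $\pi=(f_1,\dots,f_\ell)\in\mathcal O^\ell$ with independent gradients at $x$. Near $x$, each $f\in\mathcal O$ has the form $\hat f(\pi)$ with $\hat f$ analytic. The entries of the Gram matrix $\gamma:=(\nabla f_i\cdot\nabla f_j)$ belong to $\mathcal O$, and
$$(\partial_i\hat f)(\pi)=\sum_j(\gamma^{-1})_{ij}\,\nabla f_j\cdot\nabla f .$$
By induction, each derivative of $\hat f$ is given by an element of $\mathcal O$ divided by a power of $\det\gamma$.

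Suppose that all elements of $\mathcal O$ take the same value at $x$ and at $y$. Then $\det\gamma(y)\ne0$, and the functions $\hat f$ at $x$ and at $y$ have the same Taylor series. Hence
$$\text{each }f\in\mathcal O\text{ is the same function of }\pi\text{ near }x\text{ and near }y,\tag{5.1}$$
on neighborhoods that do not depend on $f$. We show that $y\in G_{\mathcal A}x$.

**Step 4: the case $\ell=3$.** The local map $\sigma$ with $\sigma(x)=y$ and $\pi\circ\sigma=\pi$ preserves all $f\in\mathcal O$, and in particular $\gamma$. It is therefore the restriction of an isometry, and (∗) applies.

**Step 5: the case $\ell=2$.** We first construct a Killing field tangent to the fibers of $\pi$; compare Gromoll and Grove [10]. Near $x$, call a function *basic* if it depends only on $\pi$. Since $\gamma$ is basic, $\pi$ is a Riemannian submersion onto a surface.

Orthonormalize $\nabla f_1,\nabla f_2$ to obtain $e_1,e_2$, and let $e_3$ be a unit field tangent to the fibers. The fields $e_1,e_2$ map basic functions to basic functions. Hence
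$$[e_3,e_i]=\alpha_ie_3\quad(i=1,2),\qquad[e_1,e_2]=c_1e_1+c_2e_2+\beta e_3,$$
with basic $c_1,c_2$. Since the $\Delta f_j$ are basic, so are $\operatorname{div}e_1=\alpha_1-c_2$ and $\operatorname{div}e_2=\alpha_2+c_1$. Thus $\alpha_1$ and $\alpha_2$ are basic.

By O'Neill's formula [14], the curvature of the base equals that of the horizontal plane plus $\frac34\beta^2$. As $\mathbb R^3$ is flat, $\beta^2$ is basic, and so $e_3\beta=0$. The Jacobi identity now reads
$$e_1\alpha_2-e_2\alpha_1=c_1\alpha_1+c_2\alpha_2 .$$
Hence there is locally a basic function $\omega$ with $e_i\omega=\alpha_i$. The field $\exp(\omega)\,e_3$ commutes with the orthonormal frame $e_1,e_2,e_3$, so it is a Killing field. It annihilates $\mathcal O$, and by (∗) its flow belongs to $G_{\mathcal A}$. Since $\Omega$ is bounded, this flow consists of the rotations about an axis.

Let $\varrho$ be the distance to this axis and $\xi$ the coordinate along it. The elements of $\mathcal O$ depend only on $(\varrho,\xi)$, and $\varrho>0$ on $\Omega_2$. As in Step 4, (5.1) yields a local isometry $\sigma$ of the meridian half-plane that preserves $\mathcal O$ and sends the coordinates of $x$ to those of $y$.

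It also preserves $\Delta f=f_{\varrho\varrho}+f_{\xi\xi}+\varrho^{-1}f_\varrho$ for all $f\in\mathcal O$. Hence it preserves the vector field $\varrho^{-1}\partial_\varrho$ and its length $1/\varrho$. Therefore $\sigma(\varrho,\xi)=(\varrho,\pm\xi+\text{const})$. This map lifts to an isometry of $\mathbb R^3$ that sends $x$ to $y$, and (∗) applies.

**Step 6: the case $\ell=1$.** Near $x$, a reparametrization $d$ of $f_1$ satisfies $|\nabla d|=1$ and $\Delta d=\vartheta(d)$. Bochner's identity gives $|D^2d|^2=-\vartheta'(d)$. Thus the level surfaces are parallel and have constant principal curvatures. They are pieces of parallel planes, coaxial cylinders, or concentric spheres.

In the first two cases, (∗) would put a nontrivial translation into $G_{\mathcal A}$, which is impossible. Hence $G_{\mathcal A}$ contains all rotations about a point, and the elements of $\mathcal O$ are functions of the distance $\varrho$ to that point. Since $\Delta f=f''+2f'/\varrho$, the argument of Step 5 gives $\varrho(x)=\varrho(y)$.

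**Step 7.** We have shown that $\mathcal O$ separates the $G_{\mathcal A}$-orbits in $\Omega_\ell$. By the Stone–Weierstrass theorem, every continuous invariant function is a uniform limit of elements of $\mathcal O$ on each compact invariant subset of $\Omega_\ell$. Since $\Omega_\ell$ has full measure, every such function is $\mathcal A$-measurable. These functions are dense among the invariant elements of $L^2(\Omega)$. ∎

It remains to find one function in $\mathcal C(z_0)$ that has no more symmetry than the pair $(\rho_0,\mu_0)$.

**Lemma 5.2.** *There is an $f\in\mathcal C(z_0)$ such that every isometry $R$ of $\Omega$ with $f\circ R=f$ belongs to $G$.*

*Proof.* Place the origin at the barycenter of $\Omega$, so that the isometries of $\Omega$ lie in $O(3)$. Choose distinct numbers $c_j\searrow0$ with $\rho_0+c_j<1$, and put $\varphi_j:=\varphi(\rho_0+c_j)$. For $\lambda\in[0,1]^{\mathbb N}$, define
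$$f_\lambda:=m_0+\sum_j2^{-j}\lambda_j\varphi_j .$$
Using the maps $\mathsf S_{-c_j}\mathsf K_{2^{-j}\lambda_j}\mathsf S_{c_j}$, we find that $(\rho_0,f_\lambda)\in\mathcal R(z_0)$. Thus $f_\lambda\in\mathcal C(z_0)$, by Lemma 4.2(i).

The functions $\varphi(\cdot+c_j)$ span a dense subspace of $C[0,1]$. Indeed, by analyticity in the shift, a measure that annihilates them annihilates all derivatives of $\varphi$. It thus annihilates all odd powers of $\varphi$, and vanishes by Weierstrass' theorem.

Let $R_0$ be an isometry of $\Omega$ with $\rho_0\circ R_0\ne\rho_0$. We claim that the functions $\varphi_j-\varphi_j\circ R_0$ span an infinite-dimensional space. Otherwise, by the density just proved, the measures $\delta_{\rho_0(x)}-\delta_{\rho_0(R_0x)}$ would span a finite-dimensional space. The continuous function $\rho_0-\rho_0\circ R_0$ would then take finitely many values. Since $\Omega$ is connected and this function has mean zero, it would vanish, a contradiction.

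Hence there are four indices $j$ and functions $\zeta_1,\dots,\zeta_4\in C_c^\infty(\Omega)$ such that the $4\times4$ matrix
$$\Big(\int_\Omega\varphi_j\,(\zeta_i-\zeta_i\circ R^{-1})\,dx\Big)_{i,j}$$
is invertible for $R=R_0$. It remains so on a compact neighborhood of $R_0$ in $O(3)$. Fix all other coordinates of $\lambda$. If an isometry $R$ of $\Omega$ in this neighborhood fixes $f_\lambda$, then the four selected coordinates of $\lambda$ are given by a smooth function of $R$. Since $\dim O(3)=3$, they lie in a null subset of $\mathbb R^4$.

Use Fubini's theorem and a countable covering. For almost every $\lambda$, each isometry of $\Omega$ that fixes $f_\lambda$ also fixes $\rho_0$. It then fixes $m_0$, and hence $\mu_0$. ∎

**Proof of Theorem 2.2.** If $R\in G$, uniqueness shows that $\rho(Rx,t)=\rho(x,t)$ for every admissible control. Hence the stated condition is necessary.

Conversely, take $f$ from Lemma 5.2. Every element of $G_{\mathcal A(f)}$ fixes $f$, so $G_{\mathcal A(f)}\subset G$. By Proposition 5.1, every $G$-invariant function in $L^2(\Omega)$ is $\mathcal A(f)$-measurable. Proposition 4.6 now shows that all $G$-invariant pairs $(\rho_Q,\rho_T)$ are attainable. ∎

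## References

1. A. Agrachev, Yu. Baryshnikov, A. Sarychev, Ensemble controllability by Lie algebraic methods, *ESAIM Control Optim. Calc. Var.* **22** (2016); arXiv:1603.07133.
2. A. Agrachev, C. Letrouit, Generic controllability of equivariant systems and applications to particle systems and neural networks, arXiv:2404.08289.
3. A. Agrachev, A. Sarychev, Navier–Stokes equations: controllability by means of low modes forcing, *J. Math. Fluid Mech.* **7** (2005), 108–152.
4. P. Colli, G. Gilardi, J. Sprekels, On an application of Tikhonov's fixed point theorem to a nonlocal Cahn–Hilliard type system modeling phase separation, *J. Differential Equations* **260** (2016), 7940–7964. (The existence theory on which Theorem 2.1 rests.)
5. P. Colli, G. Gilardi, J. Sprekels, Distributed optimal control of a nonstandard nonlocal phase field system, *AIMS Math.* **1** (2016); arXiv:1605.07801.
6. P. Colli, G. Gilardi, J. Sprekels, Distributed optimal control of a nonstandard nonlocal phase field system with double obstacle potential, *Evol. Equ. Control Theory* **6** (2017); arXiv:1607.01991.
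7. P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Well-posedness and long-time behavior for a nonstandard viscous Cahn–Hilliard system, *SIAM J. Appl. Math.* **71** (2011); arXiv:1103.4585.
8. P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Distributed optimal control of a nonstandard system of phase field equations, *Contin. Mech. Thermodyn.* **24** (2012); arXiv:1106.3668.
9. J. Grebík, I. Rocha, Fractional isomorphism of graphons, *Combinatorica* **42** (2022).
10. D. Gromoll, K. Grove, One-dimensional metric foliations in constant curvature spaces, in: *Differential Geometry and Complex Analysis*, Springer, 1985.
11. V. Hernández-Santamaría, S. Majumdar, L. de Teresa, Global controllability of the Cahn–Hilliard equation, arXiv:2512.12562.
12. R. A. E. Mendes, M. Radeschi, Laplacian algebras, manifold submetries, and the inverse invariant theory problem, *Geom. Funct. Anal.* **30** (2020); arXiv:1908.05796.
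13. V. Nersesyan, Approximate controllability of nonlinear parabolic PDEs in arbitrary space dimension, *Math. Control Relat. Fields* **11** (2021); arXiv:1901.04890.
14. B. O'Neill, The fundamental equations of a submersion, *Michigan Math. J.* **13** (1966), 459–469.
15. P. Podio-Guidugli, Models of phase segregation and diffusion of atomic species on a lattice, *Ric. Mat.* **55** (2006), 105–118.
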